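\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Synchronization by groups with Robin controls]
{A short proof for the approximate boundary synchronization by groups
of wave equations with coupled Robin boundary controls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of Li and Rao on wave
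equations with coupled Robin boundary controls: under the minimal rank
condition, approximate synchronization by $p$-groups holds in the pinning
sense, and both coupling matrices are $C_p$-compatible. We show that one
constant projection must commute with the uncontrolled evolution. The same
fact yields their converse theorem on the independence of the synchronizable
state from the controls. No sharp trace regularity is needed, and the
compatibility hypotheses of the converse become conclusions.
\end{abstract}

\maketitle

\section{Introduction}

The study of synchronization began with the clocks of Huygens, and it long
remained a part of the theory of ordinary differential equations. Li and Rao
made it a problem of boundary control for systems of wave equations; see their
monograph \cite{Book}. Approximate synchronization by groups was treated in
\cite{Dirichlet} for Dirichlet controls and in \cite{LR} for coupled Robin
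controls. Our purpose is to simplify the proofs of the main results of
\cite{LR}, whose statements we cite by their numbers in the arXiv version.

Let $\Omega\subset\rr^d$ be a bounded domain whose smooth boundary is
$\Gamma_0\cup\Gamma_1$, where
$\overline\Gamma_0\cap\overline\Gamma_1=\emptyset$ and
$\Gamma_1\neq\emptyset$. The state $U=(u^{(1)},\dots,u^{(N)})^T$ and the
control $H=(h^{(1)},\dots,h^{(M)})^T$ are related by
\begin{equation}\label{sys}
\begin{cases}
U''-\Delta U+AU=0&\text{in }(0,+\infty)\times\Omega,\\
U=0&\text{on }(0,+\infty)\times\Gamma_0,\\
\partial_\nu U+BU=DH&\text{on }(0,+\infty)\times\Gamma_1.
\end{cases}
\end{equation}
Here $A$ and $B$ are real $N\times N$ matrices, and $D$ is a real $N\times M$
matrix of rank $M$. As in \cite{LR}, $B$ is supposed throughout to be similar
to a real symmetric matrix.

Divide the components of $U$ into $p$ groups. The system is approximately
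synchronizable by $p$-groups if controls acting on $[0,T]$ can make the
differences within each group tend to zero for $t\geqslant T$. Let $\cR$ be
the Kalman-type matrix of $(A,B,D)$ recalled in \S2. Li and Rao proved that
synchronizability requires $\rank(\cR)\geqslant N-p$. Their main theorem
\cite[Theorem 7.9]{LR} describes the case of equality: the solutions
themselves converge, the limit does not depend on the controls, and $A$ and
$B$ preserve the space of synchronized vectors. Conversely, assuming this last
property, they proved that the rank is minimal whenever a $p$-dimensional
projection of the solution is independent of the controls
\cite[Theorem 8.1]{LR}.

In \cite{LR} the two theorems have separate proofs. The first passes to the
limit in the Robin condition, which is delicate because the convergence takes
place in a space without traces. The second uses the approximate
controllability of a reduced system, the sharp trace regularity of Lasiecka
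and Triggiani \cite{LT}, and a compactness argument.

We derive both from one observation. In either case there is a constant
projection $P$ of $\rr^N$ such that synchronizing solutions converge, for
$t\geqslant T$, to $PZ$, where $Z$ is the uncontrolled solution with the same
initial data. The controls vanish after the time $T$, so $PZ$ is again an
uncontrolled solution. Hence $P$ commutes with the evolution group, and
therefore with $A$ and $B$.

In \S2 we collect the linear algebra, and in \S3 we write the solutions by
Duhamel's formula. The main theorem (Theorem \ref{main}) is proved in \S4,
and the converse (Theorem \ref{converse}) in \S5, now without any
compatibility hypothesis. These proofs use only the trace inequality and
elementary semigroup theory. For completeness, \S4 ends with the construction
of a control matrix of minimal rank. This is the only place where Holmgren's
theorem is used.

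We close with some comments on related work. The matrix $\cR$, the use of
$\Ker(\cR^T)$ to produce uncontrolled components, and the recovery of the
limit from a bi-orthonormal basis are taken from \cite{LR}; see also
\cite{Dirichlet}. For internal controls, where there is no boundary coupling,
the equivalence between minimal rank and independence of the synchronizable
state is proved in \cite{Internal}. For damped systems, compatibility is
obtained in \cite{Uniform} by evaluating the variational equation at the
initial time, and our differentiation at $t=0$ is of the same kind. Testing
invariance under a constant projection on the underlying bilinear form is also
familiar for parabolic systems \cite[\S3]{CM}. What we add is the commutation
argument of Proposition \ref{key}, and the deduction of both theorems from it.

\section{Two algebraic lemmas}

Let $\cR$ be a matrix whose columns span the same space as the columns of all
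the products $A^iB^j\cdots A^kB^lD$, with nonnegative exponents. Only this
space matters below. The first lemma is \cite[Lemma 2.1]{LR}.

\begin{lemma}\label{kalman}
$\Img(\cR)$ is the smallest subspace containing $\Img(D)$ and invariant for
$A$ and $B$. Equivalently, $\Ker(\cR^T)$ is the largest subspace of
$\Ker(D^T)$ invariant for $A^T$ and $B^T$.
\end{lemma}

\begin{proof}
The family of products contains $D$ and is stable under left multiplication by
$A$ and $B$. Any invariant subspace containing $\Img(D)$ contains the columns
of every product. The second assertion follows by taking orthogonal
complements.
\end{proof}

Fix integers $0=n_0<n_1<\dots<n_p=N$. The $r$-th group consists of the indices
$k$ with $n_{r-1}<k\leqslant n_r$, and $e_r\in\rr^N$ denotes its indicator
vector. Let $C_p$ be the $(N-p)\times N$ matrix which lists the differences of
consecutive components within each group. It has full row rank, and
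\[
\Ker(C_p)=\operatorname{Span}\{e_1,\dots,e_p\}.
\]
A subspace is \emph{bi-orthonormal} to $\Ker(C_p)$ if it has a basis
$E_1,\dots,E_p$ with $(E_r,e_s)=\delta_{rs}$. The matrix $A$ is
\emph{$C_p$-compatible} if $A\Ker(C_p)\subseteq\Ker(C_p)$. Since $C_p$ is
onto, this means that $C_pA=\overline A_pC_p$ for a unique matrix
$\overline A_p$. The same terminology applies to $B$.

\begin{lemma}\label{proj}
Let $V\subseteq\rr^N$ be a subspace with $V\cap\Img(C_p^T)=\{0\}$. Then
$\dim V\leqslant p$. If $\dim V=p$, then $V$ is bi-orthonormal to $\Ker(C_p)$,
and
\begin{equation}\label{P}
P=\sum_{r=1}^pe_rE_r^T
\end{equation}
is the projection onto $\Ker(C_p)$ along $V^\perp$. Moreover, $I-P=QC_p$ for
some matrix $Q$.
\end{lemma}

\begin{proof}
As $\Img(C_p^T)=\Ker(C_p)^\perp$, the map $E\mapsto((E,e_s))_{s}$ from $V$ to
$\rr^p$ is injective. If $\dim V=p$ it is bijective, which provides the $E_r$.
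Then $Pe_s=e_s$ and $\Ker(P)=V^\perp$. Finally, $I-P$ vanishes on $\Ker(C_p)$,
so it factors through $C_p$.
\end{proof}

\section{Well-posedness}

This section is standard and serves to fix the notion of solution. Let
$\cH_0=L^2(\Omega)$, let $\cH_1$ be the space of functions in $H^1(\Omega)$
vanishing on $\Gamma_0$, and let $\cH_{-1}$ be its dual with pivot space
$\cH_0$. Denote by $\gamma:\cH_1\to L^2(\Gamma_1)$ the trace, by
$\gamma^*:L^2(\Gamma_1)\to\cH_{-1}$ its adjoint, and define
$L:\cH_1\to\cH_{-1}$ by
$\langle L\varphi,\psi\rangle=\int_\Omega\nabla\varphi\cdot\nabla\psi\,dx$.
These operators act on vectors componentwise, so they commute with constant
matrices. The variational form of \eqref{sys} is
\[
U''+\Lambda U=D\gamma^*H,\qquad \Lambda=L+A+B\gamma^*\gamma .
\]
We write $y=(U,U')$ for the state, in the space
$\HH=\cH_0^N\times\cH_{-1}^N$, and set
\[
\mathcal A(U,W)=(W,-\Lambda U)\quad\text{on }\cH_1^N\times\cH_0^N,
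\qquad \mathcal Bh=(0,D\gamma^*h).
\]
The operator $\mathcal B$ is bounded from $L^2(\Gamma_1)^M$ to $\HH$. A
constant matrix acts on a state by acting on both of its entries. For a
subspace $Y\subseteq\rr^N$, let $\HH_Y$ be the closed subspace of $Y$-valued
states.

\begin{proposition}\label{wp}
The operator $\mathcal A$ generates a strongly continuous group $S(t)$ on
$\HH$. If $Y$ is invariant for $A$ and $B$, then $S(t)$ preserves $\HH_Y$.
\end{proposition}

\begin{proof}
After a linear change of unknowns, $B$ is symmetric. By the trace inequality
$\|\gamma\varphi\|^2_{L^2(\Gamma_1)}\leqslant
c\|\varphi\|_{\cH_1}\|\varphi\|_{\cH_0}$, the symmetric operator
$\Lambda_0=L+\lambda I+B\gamma^*\gamma$ is coercive for large $\lambda$. Then
$(U,W)\mapsto(W,-\Lambda_0U)$ is skew-adjoint for the equivalent norm
$(\|U\|_{\cH_0^N}^2+\langle W,\Lambda_0^{-1}W\rangle)^{1/2}$, and
$\mathcal A$ differs from it by the bounded operator
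$(U,W)\mapsto(0,(\lambda I-A)U)$. A skew-adjoint operator generates a group,
and so does any bounded perturbation of it \cite[\S\S1.10, 3.1]{Pazy}.

The restriction of $B$ to $Y$ is again symmetric. The same construction
therefore gives a group on $\HH_Y$, generated by the restriction of
$\mathcal A$. It agrees with $S(t)$ by uniqueness of classical solutions and
density.
\end{proof}

The solution of \eqref{sys} with initial state $y_0\in\HH$ and control
$H\in L^2_{loc}([0,+\infty);L^2(\Gamma_1)^M)$ is
\begin{equation}\label{duhamel}
y(t)=S(t)y_0+\int_0^tS(t-s)\mathcal BH(s)\,ds .
\end{equation}
This is the weak solution of \cite[Definition 3.2]{LR}. Indeed, let $\Phi$
solve the adjoint system, obtained from \eqref{sys} by replacing $(A,B,H)$
with $(A^T,B^T,0)$, with data in $\cH_1^N\times\cH_0^N$. For smooth $H$ and
$y_0\in\cH_1^N\times\cH_0^N$, differentiation in time gives
\begin{equation}\label{dual}
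\Big[\langle U',\Phi\rangle-\langle\Phi',U\rangle\Big]_0^t
=\int_0^t\!\int_{\Gamma_1}(DH,\Phi)\,d\Gamma\,ds ,
\end{equation}
and this extends to all data by density. Identity \eqref{dual} is the
definition used in \cite{LR}. It determines $y(t)$, because
$(\Phi(t),\Phi'(t))$ is arbitrary.

\section{Approximate boundary synchronization by $p$-groups}

Fix $T>0$. From now on, all controls are supported in $[0,T]$.

\begin{definition}\label{def}
System \eqref{sys} is \emph{approximately synchronizable by $p$-groups} at the
time $T$ if, for every $y_0\in\HH$, there are controls $H_n$ whose solutions
$y_n=(U_n,U_n')$ satisfy
\[
C_py_n(t)\to0\quad\text{in }\cH_0^{N-p}\times\cH_{-1}^{N-p},
\]
locally uniformly for $t\geqslant T$. We call $(y_n)$ a \emph{synchronizing
sequence} for $y_0$.
\end{definition}

Let $V_T$ be the space of those $E\in\rr^N$ for which $(E,U)$ does not depend
on the control after the time $T$. In other words, $E\in V_T$ if and only if
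\begin{equation}\label{VT}
E^Ty(t)=E^TS(t)y_0\quad\text{for all }t\geqslant T,
\text{ all $y_0$ and all $H$}.
\end{equation}
By Lemma \ref{kalman} and Proposition \ref{wp}, the integral in
\eqref{duhamel} belongs to $\HH_{\Img(\cR)}$. Hence
\begin{equation}\label{incl}
\Ker(\cR^T)\subseteq V_T .
\end{equation}

\begin{proposition}\label{bound}
If system \eqref{sys} is approximately synchronizable by $p$-groups at the
time $T$, then $V_T\cap\Img(C_p^T)=\{0\}$. Consequently, $\dim V_T\leqslant p$
and $\rank(\cR)\geqslant N-p$.
\end{proposition}

\begin{proof}
Let $E=C_p^Tx\in V_T$. For any $y_0$, a synchronizing sequence gives
\[
E^TS(T)y_0=x^TC_py_n(T)\to0 .
\]
Since $S(T)$ is onto, $E=0$. The inequalities follow from Lemma \ref{proj}
and \eqref{incl}.
\end{proof}

The next proposition is the central step.

\begin{proposition}\label{key}
Suppose that system \eqref{sys} is approximately synchronizable by $p$-groups
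at the time $T$, and that $\dim V_T=p$. Let $P$ be the projection \eqref{P}
associated with $V=V_T$. Then every synchronizing sequence for $y_0$ satisfies
\begin{equation}\label{limit}
y_n(t)\to PS(t)y_0\quad\text{in }\HH,
\end{equation}
locally uniformly for $t\geqslant T$. Moreover, $PA=AP$ and $PB=BP$.
\end{proposition}

\begin{proof}
By \eqref{P} and \eqref{VT}, we have $Py_n(t)=PS(t)y_0$ for $t\geqslant T$.
Therefore
\[
y_n(t)-PS(t)y_0=(I-P)y_n(t)=QC_py_n(t)\to0,
\]
which is \eqref{limit}.

The controls vanish after the time $T$, so $y_n(T+t)=S(t)y_n(T)$ for
$t\geqslant0$. Letting $n\to+\infty$, we obtain
\[
PS(t)z=S(t)Pz,\qquad t\geqslant0,
\]
where $z=S(T)y_0$ is an arbitrary element of $\HH$.

Take $z=(\varphi\xi,0)$ with $\varphi\in\cH_1$ and $\xi\in\rr^N$. Both $z$ and
$Pz$ lie in the domain of $\mathcal A$, and differentiation at $t=0$ gives
$P\Lambda(\varphi\xi)=\Lambda(\varphi P\xi)$. The terms containing $L$ cancel.
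Pairing each component with $\varphi$ leaves
\[
(PA-AP)\xi\int_\Omega\varphi^2\,dx
+(PB-BP)\xi\int_{\Gamma_1}\varphi^2\,d\Gamma=0 .
\]
A nonzero $\varphi\in C_c^\infty(\Omega)$ gives $PA=AP$. Then any $\varphi$
with nonzero trace on $\Gamma_1$ gives $PB=BP$.
\end{proof}

We can now prove the main theorem, \cite[Theorem 7.9]{LR}.

\begin{theorem}\label{main}
Suppose that system \eqref{sys} is approximately synchronizable by $p$-groups
at the time $T$, and that $\rank(\cR)=N-p$. Then the following hold.

\textup{(i)} $\Ker(\cR^T)$ is bi-orthonormal to $\Ker(C_p)$.

\textup{(ii)} The synchronization is in the pinning sense. That is, for every
$y_0\in\HH$ there are unique functions $u_1,\dots,u_p$ on
$[T,+\infty)\times\Omega$, independent of the controls, such that every
synchronizing sequence satisfies
\[
u_n^{(k)}\to u_r\quad\text{in }
C^0_{loc}([T,+\infty);\cH_0)\cap C^1_{loc}([T,+\infty);\cH_{-1})
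\]
for $n_{r-1}<k\leqslant n_r$ and $1\leqslant r\leqslant p$.

\textup{(iii)} Both $A$ and $B$ are $C_p$-compatible.
\end{theorem}

\begin{proof}
Since $\dim\Ker(\cR^T)=p$, the inclusion \eqref{incl} and Proposition
\ref{bound} give $V_T=\Ker(\cR^T)$. Then Lemma \ref{proj} gives (i), and
Proposition \ref{key} applies. Write $S(t)y_0=(Z(t),Z'(t))$. As
$PZ=\sum_r(E_r,Z)e_r$, the convergence \eqref{limit} is (ii), with
$u_r=(E_r,Z)$. Finally, $A$ and $B$ commute with $P$, so they preserve
$\Img(P)=\Ker(C_p)$. This is (iii).
\end{proof}

\begin{remark}
The case $p=1$ gives \cite[Theorems 6.4 and 6.5]{LR}. Proposition \ref{bound}
also holds, with the same proof, for $p=0$ and $C_0=I$. It then says that
approximate null controllability requires $\rank(\cR)=N$
\cite[Corollary 4.5]{LR}.
\end{remark}

It remains to see when the minimal rank is attained
\cite[Theorem 7.8 and Corollary 7.11]{LR}. Like \cite{LR}, we use Holmgren's
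theorem, in the following classical form; see \cite[Chapter I, \S8]{Lions} and
\cite[\S8.6]{Hormander}. \emph{There is $T_0$, depending only on $\Omega$ and
$\Gamma_1$, such that for $T>T_0$, every solution
$\Phi\in H^1((0,T)\times\Omega)^N$ of $\Phi''-\Delta\Phi+A^T\Phi=0$ with zero
Cauchy data on $(0,T)\times\Gamma_1$ vanishes for $t$ near $T/2$.} The scalar
theory applies here: after extension by zero across $\Gamma_1$, each component
is annihilated by $\det((\partial_t^2-\Delta)I+A^T)$, which has constant
coefficients and the same characteristics as the wave operator.

\begin{theorem}\label{suff}
Suppose that $A$ and $B$ are $C_p$-compatible. Let $V$ be invariant for $A^T$
and $B^T$ and bi-orthonormal to $\Ker(C_p)$, and choose $D$ with
$\Img(D)=V^\perp$. Then $\rank(\cR)=N-p$, and system \eqref{sys} is
approximately synchronizable by $p$-groups at every time $T>T_0$.
\end{theorem}

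\begin{proof}
The space $Y=V^\perp$ is invariant for $A$ and $B$, so $\Img(\cR)=Y$ by Lemma
\ref{kalman}. We claim that the states reachable from $0$ at the time $T$ are
dense in $\HH_Y$. Restricting the system to $Y$, we may suppose for this claim
that $Y=\rr^N$ and that $D$ is invertible. By \eqref{dual}, a functional
annihilating the reachable states is given by the state at the time $T$ of an
adjoint solution $\Phi$ which vanishes on $(0,T)\times\Gamma_1$. The Robin
condition gives $\partial_\nu\Phi=0$ there. By Holmgren's theorem, $\Phi$
vanishes near $t=T/2$, hence for all $t$. This proves the claim.

Let $P$ be given by \eqref{P}. Since $(I-P)S(T)y_0\in\HH_Y$, there are controls
with $y_n(T)\to PS(T)y_0$. This limit lies in $\HH_{\Ker(C_p)}$, which is
preserved by $S(t)$. Thus $C_py_n(t)\to0$, locally uniformly for
$t\geqslant T$.
\end{proof}

\begin{corollary}
Some matrix $D$ with $\rank(\cR)=N-p$ makes system \eqref{sys} approximately
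synchronizable by $p$-groups at some time if and only if $A$ and $B$ are
$C_p$-compatible and $A^T,B^T$ have a common invariant subspace bi-orthonormal
to $\Ker(C_p)$.
\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{main} and Lemma \ref{kalman}, and
sufficiency from Theorem \ref{suff}.
\end{proof}

\section{Approximately synchronizable state by $p$-groups}

Under the minimal rank condition, the state $(u_1,\dots,u_p)$ is given by a
$p$-dimensional projection of the solution which the controls do not affect.
We now prove the converse. It is \cite[Theorem 8.1]{LR} with weaker
hypotheses: $A$ and $B$ are not assumed to be $C_p$-compatible, and
independence is required only for $t\geqslant T$.

\begin{theorem}\label{converse}
Suppose that system \eqref{sys} is approximately synchronizable by $p$-groups
at the time $T$. Let $V$ be a subspace of dimension $p$ such that, for
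$t\geqslant T$, the orthogonal projection of $U(t)$ on $V$ is independent of
the control. Then $V=\Ker(\cR^T)$. In particular, $\rank(\cR)=N-p$, and all the
conclusions of Theorem \ref{main} hold.
\end{theorem}

\begin{proof}
By hypothesis $V\subseteq V_T$, so $V=V_T$ by Proposition \ref{bound}. By
Proposition \ref{key}, $P^T$ commutes with $A^T$ and $B^T$. Hence
$V=\Img(P^T)$ is invariant for these two matrices.

Let $E\in V$, and let $h$ be the constant function $D^TE$ on $\Gamma_1$. Take
$y_0=0$, and the control equal to $h/\varepsilon$ on $[T-\varepsilon,T]$ and to
zero elsewhere. By \eqref{VT} and \eqref{duhamel}, as $\varepsilon\to0$,
\[
0=E^Ty(T)=\frac1\varepsilon\int_0^\varepsilon E^TS(s)\mathcal Bh\,ds
\longrightarrow E^T\mathcal Bh=\big(0,\,|D^TE|^2\,\gamma^*1\big).
\]
Since $\gamma^*1\neq0$, we get $D^TE=0$. Thus $V\subseteq\Ker(D^T)$, and Lemma
\ref{kalman} and \eqref{incl} give
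\[
V\subseteq\Ker(\cR^T)\subseteq V_T=V .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{CM} S. Cardanobile and D. Mugnolo, \emph{Qualitative properties of
coupled parabolic systems of evolution equations}, arXiv:0708.1428.

\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial
Differential Operators I}, Springer, 1983.

\bibitem{LT} I. Lasiecka and R. Triggiani, \emph{Regularity theory of
hyperbolic equations with non-homogeneous Neumann boundary conditions. II.
General boundary data}, J. Differential Equations 94 (1991), 112--164.

\bibitem{Dirichlet} T. Li and B. Rao, \emph{On the approximate boundary
synchronization for a coupled system of wave equations: direct and indirect
controls}, ESAIM Control Optim. Calc. Var. 24 (2018), 1675--1704.

\bibitem{Book} T. Li and B. Rao, \emph{Boundary Synchronization for Hyperbolic
Systems}, Birkh\"auser, 2019.

\bibitem{LR} T. Li and B. Rao, \emph{Approximate boundary synchronization by
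groups for a coupled system of wave equations with coupled Robin boundary
conditions}, ESAIM Control Optim. Calc. Var. 27 (2021), article 10;
arXiv:2202.00746.

\bibitem{Uniform} T. Li and B. Rao, \emph{Uniform synchronization of an
abstract linear second order evolution system}, arXiv:2202.00771.

\bibitem{Internal} T. Li and B. Rao, \emph{Some fundamental properties of the
approximate synchronization by groups for a coupled system of wave equations
with internal controls}, C. R. Math. 363 (2025), 893--904.

\bibitem{Lions} J.-L. Lions, \emph{Contr\^olabilit\'e exacte, perturbations et
stabilisation de syst\`emes distribu\'es}, Tome 1, Masson, 1988.

\bibitem{Pazy} A. Pazy, \emph{Semigroups of Linear Operators and Applications
to Partial Differential Equations}, Springer, 1983.

\end{thebibliography}

\end{document}
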